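\documentclass{article}
\usepackage{amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Pp}{{\bf P}_+}
\newcommand{\Pm}{{\bf P}_-}
\newcommand{\Hb}{\bar H^{2,0}}
\newcommand{\boite}{\mbox{}\hfill\mbox{\rule{2mm}{2mm}}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Lower bounds in $H^2$-rational approximation by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
Baratchart, Chevillard and Qian bounded the error in $H^2$-rational
approximation from below in terms of the singular vectors of a Hankel operator.
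We prove their theorem in a few lines, and in sharper form, by solving $n$
linear equations in $n+1$ unknowns. No topology is involved, and the one
inequality needed from Adamjan-Arov-Krein theory is given a short proof as well.
We also show that the factor $\sqrt{n+1}$ in the bound has the right order in
general, and that it can be removed for Cauchy integrals on geodesic arcs.

{\it Classification numbers (AMS):} 30E10, 30H10, 41A20, 47B35.

\tableofcontents

\section{Introduction}
Least squares approximation on the unit circle by rational functions of
prescribed degree is a basic problem of function theory, and it underlies model
reduction for linear systems. Any candidate gives an upper bound on the optimal
error. A lower bound must account for all positions of the poles at once, and
such bounds are comparatively rare.

For the uniform norm, and with meromorphic approximants, the answer is provided
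by the Adamjan-Arov-Krein (AAK) theorem \cite{AAK,Peller}: the optimal errors are
the singular values of a Hankel operator. This was extended to $L^p$ by
Baratchart and Seyfert \cite{BS02} and by Prokhorov \cite{Pro}. In particular,
\cite{BS02} expresses the $L^2$ error through a $\max\min$ principle over
weak-* compact sets of given genus. From this principle, the Borsuk-Ulam theorem
and the AAK theorem, Baratchart, Chevillard and Qian derived the main result of
\cite{BCQ}, Theorem~4 there, which bounds the $L^2$ error from below by
means of the uniform errors and the sup norms of the singular vectors.
We know of no other proof. The recent sequel \cite{BBCCZ}, which surveys the
subject, describes these bounds as obtained by topological means, and goes on to
treat finite Blaschke products using degree theory and Fourier coefficients.

The purpose of this note is to prove that theorem directly
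(Theorem~\ref{main}). Given a rational function $r$ with $n$ poles, some
combination $v$ of $n+1$ singular vectors vanishes at these poles. Then $rv$ is
analytic, so the Hankel operator acts on $v$ as if its symbol were the error
$f-r$, and the Schwarz inequality does the rest. The genus, the
$\max\min$ principle, the Borsuk-Ulam theorem and the existence of best
approximants all drop out. The AAK theorem enters only because the statement
is phrased with uniform errors rather than singular values. So as not to leave
any difficulty in a citation, we prove the half of it that is used
(Lemma~\ref{half}). The whole argument then rests on Fej\'er's theorem, the
spectral theorem for compact operators, and linear algebra.

The dimension count is of course an old device. It is the easy half of Courant's
principle, it shows that Bernstein numbers do not exceed Gelfand numbers
\cite{Pietsch}, and the inequality we draw from it could also be read off the
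$\min\max$ formula of \cite{Pro,BS02} recalled in \cite[thm.~3]{BCQ}.
The use of the Schwarz inequality is as in \cite{BCQ}. Our point is that
nothing more is required.

We add two complements on the factor $\sqrt{n+1}$ which occurs in the bound. Its
order cannot be improved in general. On the other hand, it is asked at the end
of \cite[sec.~5.4]{BCQ} whether it is needed for Cauchy integrals on hyperbolic
geodesics, and we show that it is not (Theorem~\ref{cauchy}).

Section~\ref{prelim} fixes notation and Section~\ref{hankel} deals with Hankel
operators. The main theorem is proved in Section~\ref{compare}. The remainder
of Section~\ref{bounds} contains refinements and the two complements, none of
which is needed for that proof.

\section{Notations and Preliminaries}
\label{prelim}
We write $\DD$ for the unit disk and $\TT$ for the unit circle. The norms
$\|\cdot\|_p$ refer to normalized arclength on $\TT$. The Hardy space $H^2$ and
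its orthogonal complement $\Hb$ consist of the $L^2$ functions whose Fourier
series involve only non-negative, respectively only negative, powers of $z$. The
orthogonal projections onto them are $\Pp$ and $\Pm$, and
$H^\infty=H^2\cap L^\infty$. Members of $H^2$ are also viewed as holomorphic
functions in $\DD$. A bar denotes complex conjugation of values, so that
$\bar z=1/z$ on $\TT$ and $\Hb=\overline{zH^2}$.

Let $\cP_n$ be the space of polynomials of degree at most $n$, with
$\cP_{-1}=\{0\}$. With $q$ ranging over the members of $\cP_n$ that have no root
on $\TT$, set
\[
\cR_{m,n}=\{p/q:\ p\in\cP_m\},\qquad H^\infty_n=\{g/q:\ g\in H^\infty\}.
\]
Zeros and poles are counted with multiplicity. Finally, $d_2(f,E)$ and
$d_\infty(f,E)$ are the distances from $f$ to a set $E$ in $L^2$ and in $L^\infty$.

\section{Hankel operators and meromorphic approximation}
\label{hankel}
Let $f\in\Hb\cap C(\TT)$. The Hankel operator $\Gamma_f:H^2\to\Hb$ is given by
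$\Gamma_f(v)=\Pm(fv)$, and its norm is at most $\|f\|_\infty$. By Fej\'er's
theorem $f$ is a uniform limit of polynomials in $1/z$ without constant term.
These have Hankel operators of finite rank, so $\Gamma_f$ is compact. Its
singular values are $s_0\geq s_1\geq\cdots$, and $s_j$ is the distance from
$\Gamma_f$ to the operators of rank at most $j$. A singular vector associated
with $s_j$ is a nonzero $v_j\in H^2$ such that
$\Gamma_f^*\Gamma_f(v_j)=s_j^2v_j$. If the $v_j$ are orthonormal, then so are the
$\Gamma_f(v_j)/s_j$ for $s_j>0$, and
\begin{equation}
\label{spectral}
\|\Gamma_f(x)\|_2\leq s_j\|x\|_2\qquad\text{whenever } x\perp v_0,\dots,v_{j-1}.
\end{equation}

The AAK theorem \cite{AAK} states that $d_\infty(f,H^\infty_j)=s_j$. A reader who
grants this, as is done in \cite{BCQ}, may go straight to
Section~\ref{compare}. Otherwise, here is the inequality we need. The approximant
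used in the proof is the classical one of Takagi \cite{Takagi} and of
\cite{AAK}, see also \cite{Tref}, and we count its poles by means of one
orthogonality relation.

\begin{lem}
\label{half}
If $f\in\Hb\cap C(\TT)$ and $j\geq0$, then $d_\infty(f,H^\infty_j)\leq s_j$.
\end{lem}
{\it Proof:} both sides are 1-Lipschitz functions of $f$ for the sup norm, so we
may suppose that $f$ is a polynomial in $1/z$, of degree at most $N$ say.
Put $s=s_j$. There is a polynomial $v\neq0$ with
\[
\Gamma_f(v)=s\,\overline{zv}.
\]
Indeed, if $s=0$ take $v=z^N$. If $s>0$, note that the antilinear map
$Jx=\overline{z\,\Gamma_f(x)}=\Pp(\overline{zfx})$ takes values in $\cP_{N-1}$ and
satisfies $J^2=\Gamma_f^*\Gamma_f$. Then $Jv=sv$ holds for $v=sv_j+Jv_j$ or,
should this be zero, for $v=iv_j$.

Thus $fv=s\,\overline{zv}+u$ on $\TT$, with $u$ a polynomial. The rational
function $g=u/v$ satisfies $|f-g|=s$ a.e.\ on $\TT$, hence has no pole there.
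It remains to show that the number $d$ of its poles in $\DD$ is at most $j$.

Factor $v=qh$, where the polynomial $q$ has all its roots in $\DD$ and $h$ has
none there. Then $u/q=gh$ has exactly $d$ poles, and $d\leq\deg q$. For nonzero
$p\in\cP_{d-1}$ the function $up/q$ still has a pole, so the remainder $\rho$ of
the division of $up$ by $q$ is not zero. As $p/q$ is bounded and holomorphic
outside the disk, projecting $fph=fv\cdot p/q$ onto $\Hb$ gives
\[
\Gamma_f(ph)=s\,\overline{zv}\,\frac pq+\frac\rho q .
\]
The first term has modulus $s|ph|$ on $\TT$. It is orthogonal to the second,
because
\[
\overline{zv}\,\frac pq\cdot\overline{\Bigl(\frac\rho q\Bigr)}
=\overline{zh\rho}\,\frac pq
\]
lies in $\Hb$ and therefore has mean zero. Hence $\|\Gamma_f(x)\|_2>s\|x\|_2$ for
every nonzero $x$ in the $d$-dimensional space $h\cP_{d-1}$. By \eqref{spectral}
no such $x$ is orthogonal to $v_0,\dots,v_{j-1}$, so $d\leq j$.
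\boite

\section{Lower bounds}
\label{bounds}
\subsection{The main theorem}
\label{compare}
Inequality \eqref{BCQineq} below is \cite[thm.~4]{BCQ}, under the same hypotheses.

\begin{theorem}
\label{main}
Let $f\in\Hb\cap C(\TT)$ and $n\geq0$. Let $v_0,\dots,v_n$ be orthonormal singular
vectors of $\Gamma_f$ associated with $s_0,\dots,s_n$. Put
$M_n(f)=\min_{0\leq j\leq n}d_\infty(f,H_j^\infty)/\|v_j\|_\infty$ if all these
vectors are bounded, and $M_n(f)=0$ if not. Then
\begin{equation}
\label{BCQineq}
\frac{M_n(f)}{\sqrt{n+1}}\leq d_2(f,\cR_{n-1,n}).
\end{equation}
More precisely, when $M_n(f)>0$,
\begin{equation}
\label{sharper}
\frac{M_n(f)}{\sqrt{n+1}}\leq
\Bigl(\sum_{j=0}^n\frac{\|v_j\|_\infty^2}{s_j^2}\Bigr)^{-1/2}
\leq d_2(f,\cR_{n-1,n}).
\end{equation}
\end{theorem}
{\it Proof:} we may suppose $M_n(f)>0$. Lemma~\ref{half} gives
$s_j\geq M_n(f)\|v_j\|_\infty>0$, whence the first inequality in \eqref{sharper}.
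Let $r\in\cR_{n-1,n}$. Asking that $v=\sum_{j=0}^n\lambda_jv_j/s_j$ vanish at the
poles of $r$ in $\DD$ imposes at most $n$ homogeneous linear equations on
$\lambda\in\CC^{n+1}$, so there is a solution with $\sum|\lambda_j|^2=1$.
Then $rv\in H^\infty$, and since the $\Gamma_f(v_j)/s_j$ are orthonormal,
\begin{equation}
\label{chain}
1=\|\Pm(fv)\|_2=\|\Pm((f-r)v)\|_2\leq\|f-r\|_2\,\|v\|_\infty
\leq\|f-r\|_2\Bigl(\sum_{j=0}^n\frac{\|v_j\|_\infty^2}{s_j^2}\Bigr)^{1/2}
\end{equation}
by the Schwarz inequality. Take the infimum over $r$.
\boite

\subsection{Refinements}
All that \eqref{chain} uses about the functions $v_j/s_j$ is that they lie in
$H^\infty$ and have orthonormal images. The images do not change if we subtract
from $v_j$ a bounded member of ${\rm Ker}\,\Gamma_f$. Taking the infimum over such
members yields \cite[cor.~1]{BCQ}:

\begin{corollary}
In Theorem~\ref{main}, each $\|v_j\|_\infty$ may be replaced by
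$d_\infty(v_j,H^\infty\cap{\rm Ker}\,\Gamma_f)$, with the convention that
$M_n(f)=0$ if one of these distances is zero.
\end{corollary}

One may also use more than $n+1$ test functions, and $f$ need not be continuous.

\begin{prop}
\label{many}
Let $f\in L^2$, and let $u_1,\dots,u_N\in H^\infty$ be such that the $\Pm(fu_k)$
are orthonormal. If $n<N$ and $r\in\cR_{n,n}$, then
\[
N-n\leq\frac1{2\pi}\int_\TT|f-r|^2\sum_{k=1}^N|u_k|^2\,|dz|.
\]
\end{prop}
{\it Proof:} those $\lambda\in\CC^N$ for which $u_\lambda=\sum\lambda_ku_k$
vanishes at the poles of $r$ in $\DD$ form a subspace of dimension at least
$N-n$. Choose $N-n$ orthonormal vectors $\lambda$ in it. Each satisfies
$1\leq\|(f-r)u_\lambda\|_2^2$, as in \eqref{chain}. Add these inequalities, and
note that $\sum_\lambda|u_\lambda|^2\leq\sum_k|u_k|^2$ pointwise by Bessel's
inequality in $\CC^N$.
\boite

The other use of the genus in \cite{BCQ} is the bound by linearized errors,
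Theorem~7 there, and it can be avoided too. Let $\pi_n\in\cP_n$ have no root on
$\TT$. Any $r\in\cR_{n-1,n}$ can be written as $p/q$ with $\|q/\pi_n\|_\infty=1$,
and then $\|(qf-p)/\pi_n\|_2\leq\|f-r\|_2$, which gives that bound.

\subsection{Application to Blaschke products}
The next estimate is a variant of \cite[thm.~5]{BCQ}. Explicit bounds for $z^N$,
and for finite Blaschke products with zeros away from $\TT$, were obtained by
other methods in \cite{BBCCZ}.

\begin{corollary}
\label{blaschke}
Let $b$ be a Blaschke product, finite or infinite, and let $\zeta_1,\dots,\zeta_N$
be among its zeros. For $n<N$,
\[
d_2(b,\cR_{n,n})^2\geq(N-n)\Bigl(\sum_{k=1}^N\frac{1+|\zeta_k|}{1-|\zeta_k|}\Bigr)^{-1}.
\]
\end{corollary}
{\it Proof:} the Malmquist-Walsh functions
\[
e_k(z)=\frac{(1-|\zeta_k|^2)^{1/2}}{1-\bar\zeta_kz}\,
\prod_{l<k}\frac{z-\zeta_l}{1-\bar\zeta_lz},\qquad 1\leq k\leq N,
\]
are orthonormal and orthogonal to $bH^2$ \cite[ch.~V]{Nik}. Hence the
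$\Pm(\bar be_k)=\bar be_k$ are orthonormal. Moreover\footnote{The proof of
\cite[thm.~5]{BCQ} takes $\|e_k\|_\infty$ to be $(1-|\zeta_k|^2)^{-1/2}$, which is
too small by the factor $1+|\zeta_k|$. This should be allowed for when comparing
the bounds.} $\|e_k\|_\infty^2=(1+|\zeta_k|)/(1-|\zeta_k|)$. Since $\cR_{n,n}$ is
stable under conjugation on $\TT$, we conclude by applying
Proposition~\ref{many} to $\bar b$.
\boite

The simplest Blaschke product already shows that \eqref{BCQineq} is optimal up to
an absolute constant. For $f=z^{-n-1}$ and $0\leq j\leq n$ we have $s_j=1$ and we
may take $v_j=z^j$, so that $M_n(f)=1$ by the AAK theorem.

\begin{prop}
For $n\geq0$, we have
$\displaystyle\frac1{\sqrt{n+1}}\leq d_2(z^{-n-1},\cR_{n-1,n})\leq\frac4{\sqrt{n+1}}$.
\end{prop}
{\it Proof:} the lower bound is \eqref{chain}. Put $N=n+1$,
$p=\sum_{k=0}^n(k+1)z^k$ and $q=\sum_{k=0}^n(N-k)z^k$. Then $p=z^n\bar q$ on $\TT$, and
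\[
(1-z)q=N-(z+\dots+z^N),\qquad (1-z)^2(z^Nq+p)=(1-z^N)(1-z^{N+1}).
\]
The first identity and $q(1)\neq0$ show that $q$ has no root in $\overline\DD$.
The function $e=z^N+p/q$ satisfies $|e|\leq2$ on $\TT$. At points of $\TT$ where
$|1-z|\geq4/N$, the first identity gives $|(1-z)q|\geq N/2$, and then the second
gives $|e|\leq8/(N|1-z|)$. Thus $|e(e^{i\theta})|\leq\min\{2,4\pi/(N|\theta|)\}$ for
$|\theta|\leq\pi$, and integrating we get $\|e\|_2^2\leq16/N$. Finally
$\Pm(\bar e)=z^{-N}+\Pm(q/p)$, where $\Pm(q/p)\in\cR_{n-1,n}$.
\boite

\subsection{Application to Cauchy integrals}
As in \cite[sec.~5.4]{BCQ}, consider
\begin{equation}
\label{fG}
f(z)=\int_G\frac{d\nu(\xi)}{z-\xi},\qquad d\nu(\xi)=\frac{h(\xi)\,d\xi}{2i\pi},
\end{equation}
under the following hypotheses:
\begin{itemize}
\item[(H1)] $G$ is the image of a compact subinterval of $(-1,1)$ under an
automorphism $\alpha$ of $\DD$;
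\item[(H2)] $h$ is summable on $G$, and its argument is continuous apart from
jumps of size $\pi$ at finitely many points $\xi_1,\dots,\xi_\kappa$.
\end{itemize}
It is shown in \cite[thm.~6]{BCQ}, through a normal family argument for singular
vectors, that the uniform errors are at most a constant times
$\sqrt{n+1}\,d_2(f,\cR_{n-1,n})$. It is noted there that the square root is
superfluous for Markov functions, by \cite{BSW}. We remove it in general by
looking at the best $L^2$ approximant itself.

We use the known fact that the distance in $L^2$ from $f\in\Hb$ to $\cR_{n-1,n}$
is attained \cite{Levin,Bar86}. A best approximant lies in $\Hb$, since $\Pm$
maps $\cR_{n-1,n}$ into itself. The first step of the proof recalls Levin's
interpolation property \cite{Levin}. The idea of straightening the argument of
$\nu$ and testing against a reflected function comes from
\cite[thm.~10.1]{BS02} and \cite[prop.~2]{BCQ}.

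\begin{theorem}
\label{cauchy}
Let $f$ be given by \eqref{fG}, subject to {\rm (H1)} and {\rm (H2)}. There is a
constant $C=C(f)$ such that, for every $n$, every best $L^2$ approximant $r$ to
$f$ from $\cR_{n-1,n}$ satisfies $\|f-r\|_\infty\leq C\|f-r\|_2$. Consequently
\begin{equation}
\label{equiv}
d_2(f,\cR_{n-1,n})\leq d_\infty(f,H_n^\infty)\leq d_\infty(f,\cR_{n-1,n})
\leq C\,d_2(f,\cR_{n-1,n}).
\end{equation}
\end{theorem}
{\it Proof:} write $r=p/q$ in lowest terms and let $m=\deg q$. Put $e=f-r$, and let
$b$ be the Blaschke product of degree $m$ with the same zeros as $q$. Varying $p$
and $q$ in directions $p_1,q_1\in\cP_{m-1}$, we find that $e$ is orthogonal to
$(qp_1-pq_1)/q^2$. As $p$ and $q$ are coprime, these functions fill
$\cP_{2m-1}/q^2$. Hence $e$ is orthogonal to $H^2+\cP_{2m-1}/q^2=\bar b^2H^2$,
that is,
\begin{equation}
\label{levin}
b^2e\in\Hb.
\end{equation}

If $\varphi\in bH^\infty$, then $r\varphi$ and
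$\int_G\frac{\varphi(z)-\varphi(\xi)}{z-\xi}\,d\nu(\xi)$ both lie in $H^\infty$.
Therefore
\begin{equation}
\label{rep}
\Pm(e\varphi)(z)=\int_G\frac{\varphi(\xi)\,d\nu(\xi)}{z-\xi}\quad(z\in\TT),
\qquad\quad
\Bigl|\int_G\varphi\,d\nu\Bigr|\leq\|\varphi\|_\infty\|e\|_2,
\end{equation}
where the inequality comes from taking the coefficient of $1/z$ in the identity.

Let $t(z)=\prod_{k=1}^\kappa(z-\xi_k)$. By (H2), $t\,d\nu=\omega\,|t\,d\nu|$ with
$\omega$ continuous and unimodular on $G$. By the Weierstrass theorem, there is
$\psi\in H^\infty$, a polynomial in $\alpha^{-1}$, such that
${\rm Re}(\psi\omega)\geq1/2$ on $G$. Neither $t$ nor $\psi$ depends on $n$ or $r$.
The map $\sigma(z)=\alpha\bigl(\overline{\alpha^{-1}(z)}\bigr)$ is an
antiholomorphic automorphism of $\DD$ fixing $G$ pointwise. So
$b^*=\overline{b\circ\sigma}$ has norm 1 in $H^\infty$ and equals $\bar b$ on $G$.
The inequality in \eqref{rep}, applied to $\varphi=bb^*\psi t$, gives
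\[
\int_G|b|^2\,|t\,d\nu|\leq2\|\psi t\|_\infty\|e\|_2 .
\]
Let $\delta$ be the distance from $G$ to $\TT$. The identity in \eqref{rep}, applied
to $\varphi=tb^2$, now gives
\[
\|\Pm(tb^2e)\|_\infty\leq2\delta^{-1}\|\psi t\|_\infty\|e\|_2 .
\]
By \eqref{levin}, $\Pp(tb^2e)$ belongs to $\cP_{\kappa-1}$, so its sup norm is at
most $\sqrt\kappa\,\|t\|_\infty\|e\|_2$. Since $|tb^2|\geq\delta^\kappa$ on $\TT$, we
obtain $\|e\|_\infty\leq C\|e\|_2$ with
$C=\delta^{-\kappa}\bigl(2\delta^{-1}\|\psi t\|_\infty+\sqrt\kappa\,\|t\|_\infty\bigr)$.

This proves the last inequality in \eqref{equiv}. The middle one holds because
$\cR_{n-1,n}\subset H_n^\infty$. For the first, if $g\in H_n^\infty$ then
$\Pm(g)\in\cR_{n-1,n}$ and $\|f-\Pm(g)\|_2\leq\|f-g\|_\infty$.
\boite

\end{document}
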